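# Natural Standard Model Alignment with Three Quark Generations and Any Number of Higgs Doublets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a symmetry of both the quartic potential and the quark Yukawa couplings can align an $n$ Higgs Doublet Model with the Standard Model (SM). The symmetry may be continuous or discrete, may contain generalized CP transformations, and may be broken by arbitrary Higgs mass terms. With three massive generations, alignment in all real vacua, i.e. for any $\tan\beta$, is possible for exactly $n=2$, $5$ and $8$ active doublets. Two doublets admit three symmetry groups, all finite. Five or eight doublets imply $m_t=m_c+m_u$. We then drop the requirement of arbitrary $\tan\beta$ and consider a single vacuum direction that is aligned for all symmetric quartic couplings. We prove that the observed quark masses and mixing allow such a direction only in the inert limit, where no other doublet couples to quarks.

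## 1 Introduction

The couplings of the 125 GeV Higgs boson agree well with the SM. An $n$ Higgs Doublet Model ($n$HDM) must therefore lie close to the *alignment limit*, in which the neutral field along the vacuum is a mass eigenstate. If the other scalars are light, this requires a relation among the quartic couplings [1].

Dev and Pilaftsis [2] asked for this relation to follow from a symmetry for every $\tan\beta$. They called this *natural alignment* and found three such symmetries of the 2HDM potential. Pilaftsis [3] generalized them to

$$\mathrm{Sp}(2n),\qquad \mathrm{SU}(n),\qquad \mathrm{SO}(n)\times \mathrm{CP}. \tag{1.1}$$

These are symmetries of the potential only. The Yukawa couplings break them, and renormalization group (RG) evolution then produces misalignment [2].

Extensions to the Yukawa sector have been classified for particular two-doublet groups [4–6], with the determinant of the mass matrix as a test for massless quarks. Das, Dey and Pal [7] observed that the $S_3$ model is naturally aligned, but found that an expansion about a massless first generation fails to give the light quark masses. Draper, Ekstedt and Haber [8] restored the symmetry by adding vector-like quarks. Large discrete groups can also align particular vacua of three doublets [9]. Vacua with a residual symmetry are excluded by the theorem of [10, 11], but an aligned vacuum need not have one. To our knowledge, it has remained open whether some other group, or a larger number of doublets, can protect alignment with the SM quarks alone.

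In this paper we answer this question for all $n$ and all compact groups. Section 2 sets up the problem. In Section 3 we classify natural alignment, assuming only that the quarks are massive (Theorem 1). In Section 4 we show that the quark data exclude every protected vacuum direction except the inert one (Theorem 2). Section 5 contains our conclusions. The part of the proof that concerns larger Higgs multiplets is given in Appendices A and B.

## 2 Symmetries of the Potential and the Yukawa Sector

For neutral fields $\Phi_a=(0,z_a)^{\mathsf T}$, with $z\in E=\mathbb C^n$, the potential is

$$V=z^\dagger m^2z+W(z),\qquad W(z)=\Lambda_{ab,cd}\,\bar z_a\bar z_bz_cz_d , \tag{2.1}$$

where $\Lambda$ is a Hermitian operator on $\mathrm{Sym}^2E$. Every $\Lambda$ arises from a gauge-invariant potential with the same symmetries, namely $\Lambda_{ab,cd}(\Phi_a^\dagger\Phi_c)(\Phi_b^\dagger\Phi_d)$.

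At a stationary point of $V$, Euler's identity gives $(\mathrm{Hess}\,V)\,z=2\nabla W$ in real coordinates. Hence a vacuum is aligned exactly when its direction is a critical point of $W$ on the unit sphere:

$$\partial W/\partial\bar z_a=2W(z)\,z_a,\qquad |z|=1 . \tag{2.2}$$

The mass terms do not enter this condition. They only select the direction.

Let $Q$, $R_u$ and $R_d$ be the three-dimensional flavour spaces of the left- and right-handed quarks. The mass matrices $M_q(z):R_q\to Q$ are linear in $z$ for $q=d$ and antilinear for $q=u$. We write $H_q=M_qM_q^\dagger$. A statement proved for a linear $M$ applies to the up sector after conjugating $E$, so we often drop the label $q$.

A symmetry $g$ acts on $E$, $Q$, $R_u$ and $R_d$ by unitary maps, or by antiunitary maps if it is a generalized CP transformation. It satisfies

$$W(gz)=W(z),\qquad M_q(gz)=g\,M_q(z)\,g^{-1}. \tag{2.3}$$

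Let $G$ be a compact group of such symmetries and $G_0$ its unitary subgroup. The matrix $m^2$ may break $G$. Custodial transformations are not included, since hypercharge breaks them. We make no assumption about leptons.

### 2.1 Protected Directions

We call a direction $z$ *protected* if (2.2) holds for every $G$-invariant $W$. By linearity, it suffices that (2.2) holds on an open set of invariant couplings. In a mass-independent scheme the RG equations of the dimensionless couplings preserve $G$. A protected direction therefore satisfies (2.2) at every scale and to all orders in the running, including hypercharge and Yukawa effects.

We say that $G$ enforces *natural alignment* if, in some orthonormal basis, every real direction is protected. For $n=2$ this is the requirement of arbitrary $\tan\beta$ in [2].

If $h$ is an invariant Hermitian form, then $|z|^2h(z)$ is an invariant quartic, so a protected $z$ is an eigenvector of $h$. Taking $h$ to be a projector gives

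$$z\ \text{lies in, or is orthogonal to, each invariant subspace of } E. \tag{2.4}$$

Thus the span $L$ of the orbit $Gz$ is irreducible. Invariant quartics on $L$ extend to $E$ by orthogonal projection, so $z$ is also protected within $L$. We put $N=\dim L$ and denote by $\bar G$ and $\bar G_0$ the images of $G$ and $G_0$ on $L$, modulo phases.

Every invariant Hermitian form on $L$ is a multiple of $|x|^2$. If $M\ne0$ on $L$, we can therefore normalize

$$\mathrm{tr}\,M(x)^\dagger M(x)=|x|^2\qquad(x\in L). \tag{2.5}$$

In particular, $M$ is injective on $L$ and $N\le9$. By (2.3), $G$ also preserves the modulus of the cubic form

$$f(x)=\det M(x). \tag{2.6}$$

### 2.2 Two Doublets

Suppose that $N=2$ and $f\not\equiv0$. The directions in $L$ form a sphere, on which $\bar G$ acts as a subgroup of $\mathrm O(3)$, with the antiunitary elements improper. Irreducibility means that no point is fixed.

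The group permutes the three zeros of $f$, counted with multiplicity. The sum of their position vectors is invariant and hence zero. They therefore form an equilateral triangle on a great circle, which we call the equator. Since $\bar G$ fixes no vertex and no pole, it contains the rotation by $2\pi/3$ and an element that exchanges the poles. This leaves

$$\bar G=S_3,\qquad \bar G=\mathrm Z_6,\qquad \bar G=S_3\times\mathrm Z_2 . \tag{2.7}$$

The first group is unitary. The other two contain the reflection in the equator, which is a CP transformation. The group $\mathrm Z_6$ is the generalized CP symmetry with angle $\pi/3$ found in [4].

On the sphere, $W$ is a polynomial of degree at most two. Each group in (2.7) reduces it to $\lambda+\lambda'r^2$, where $r$ is the polar component. The protected directions are thus the two poles and the equator. In a suitable basis the equator consists of the real directions $(\cos\beta,\sin\beta)$.

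## 3 Natural Alignment with Massive Quarks

**Theorem 1.** *Let $n\ge2$, let $G$ enforce natural alignment, and suppose that $\det M_q\not\equiv0$ in one quark sector. Then $n=2$, $5$ or $8$.*

*(i) For $n=2$, $\bar G$ is one of the three groups (2.7).*

*(ii) For $n=5$ or $8$, there are quark bases in which $M_q$ is proportional to an isometry of $\mathbb R^n$ onto the traceless real symmetric or the traceless Hermitian $3\times3$ matrices, respectively. The masses then obey $m_3=m_1+m_2$ in every real vacuum.*

*All these cases occur with six massive quarks. In none of them is every complex direction protected.*

If there are further, inert doublets, the theorem applies to the invariant subspace of the active ones.

### 3.1 The Determinant of the Mass Matrix

Every real vector is an eigenvector of every invariant Hermitian form. These forms are therefore scalar, so $L=E$ and $n\le9$. Part (i) now follows from Section 2.2.

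**Aligned quartics are real.** Suppose that every real direction is critical for $W$. Then $W(x)\propto|x|^4$ for real $x$. The imaginary part of $\Lambda$ is a real antisymmetric form $B$ on symmetric tensors. Varying $x$ along $iy$, with $y$ real, gives $B(xy,xx)=0$. Differentiating this identity along $w$ gives

$$B(wy,xx)+2B(xy,xw)=0. \tag{3.1}$$

The first term is symmetric in $w,y$ and the second is antisymmetric. Both vanish, so $B=0$ and $\Lambda$ is real. Conversely, if $\Lambda$ is real and $W(x)\propto|x|^4$, every real direction is critical.

**The determinant is real up to a phase.** Write $f=f_{abc}z_az_bz_c$. The Hermitian form $\sum_{ab}|\partial_a\partial_bf|^2$ is invariant, and so

$$f_{abc}\bar f_{a'bc}\propto\delta_{aa'} . \tag{3.2}$$

The quadrics $\partial_af$ are thus orthogonal, with equal non-zero norms. Now consider the invariant quartic

$$W_f(z)=\sum_a|\partial_af(z)|^2 . \tag{3.3}$$

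Its matrix $\Lambda$ is real, so the span of the $\partial_af$ is closed under conjugation of coefficients. Hence $\bar f_{abc}=U_{aa'}f_{a'bc}$, where $U$ is unitary and $\bar UU=1$.

Such a $U$ is symmetric, and a real rotation brings it to $\mathrm{diag}(u_a)$. As $f_{abc}$ is symmetric, it vanishes unless $u_a=u_b=u_c$. If two of the $u_a$ differed, $W_f$ would be a sum of functions of disjoint sets of variables. It could not then be a non-zero multiple of $|x|^4$. So $U$ is scalar, and a rephasing of $R$ makes $f$ real. Writing $f=\varphi F$ with a suitable $\varphi>0$, we obtain

$$|\nabla F(x)|^2=9|x|^4\qquad(x\in\mathbb R^n). \tag{3.4}$$

This is the eikonal equation of Cartan's isoparametric cubics [12], whose solutions were classified by Tkachev [13]. We need only the first step of that classification, which we reproduce.

**The number of doublets.** Let $e$ be a unit vector with $\nabla F(e)=3e$, such as a maximum of $F$ on the sphere. For $x=se+\xi$ with $\xi\perp e$, we have

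$$F=s^3+3s\,\xi^{\mathsf T}A\xi+F_3(\xi).$$

The $s^2$ terms of (3.4) give $2A^2+A=1$. So $A$ has the eigenvalues $-1$ and $\tfrac12$, with multiplicities $p$ and $p'$, say. In particular, $\mathrm{Hess}\,F(e)=6\,\mathrm{diag}(1,A)$ is not scalar.

The Laplacian of (3.4) is

$$\mathrm{tr}(\mathrm{Hess}\,F)^2+u\cdot\nabla F=18(n+2)|x|^2 ,$$

where $u=\nabla\Delta F$ is a constant vector. By (3.2), the first term is proportional to $|x|^2$, so $\mathrm{Hess}\,F(u)$ is scalar. If $u\neq0$, one of $\pm u/|u|$ could serve as $e$, which is a contradiction. Hence $\Delta F=0$, and $1-p+p'/2=0$. It follows that $n=1+p+p'=3p-1$. Since $2\le n\le9$,

$$n\in\{2,5,8\}. \tag{3.5}$$

If every complex direction were protected, $W_f$ would be constant on the unit sphere and its $\Lambda$ would have rank $n(n+1)/2$. But its rank is $n$. This proves the last statement of the theorem.

### 3.2 Quark Spectrum for Five and Eight Doublets

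Write $M(z)=z_a\Gamma_a$. The $\Gamma_a$ are orthonormal by (2.5), and $\partial_af=\mathrm{tr}(\Gamma_a\,\mathrm{adj}\,M)$. The adjugate therefore decomposes as

$$\mathrm{adj}\,M(z)=\partial_af(z)\,\Gamma_a^\dagger+\Xi(z),\qquad \mathrm{tr}(\Xi\,\Gamma_a)=0. \tag{3.6}$$

The quartic $\|\Xi\|^2=\|\mathrm{adj}\,M\|^2-W_f$ is invariant, and its matrix is positive semi-definite of rank at most $9-n$. By Section 3.1, it equals $\sum_k|q_k(z)|^2$ for at most $9-n$ real quadrics $q_k$, with $\sum_kq_k(x)^2\propto|x|^4$. The entries of $\Xi$ lie in the span of the $q_k$.

We claim that each $q_k$ is a multiple of $z\cdot z$. For $n=8$ there is at most one $q_k$, and the claim is immediate. For $n=5$ we need that a quadratic map $q:S^4\to S^3$ is constant. This is a case of Wood's theorem [14], with the following short proof.

Let $w$ be a value of $q$, and let $Y$ be the top eigenspace of the form $w\cdot q(x)$. On $Y$, and only there, $q(x)=|x|^2w$. If $q$ is not constant, its polarization maps $Y\times Y^\perp$ bilinearly into $w^\perp\cong\mathbb R^3$. This map cannot vanish on non-zero $x,y$, since $q$ would then send a great circle onto a chord of $S^3$. But the dimensions are $(1,4)$ or $(2,3)$, in some order. Such a zero exists in the first case by counting dimensions, and in the second because a real $3\times3$ pencil has a singular member.

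Thus $\Xi=(z\cdot z)\,C$ for a constant matrix $C$. For real $x$, the identity $M\,\mathrm{adj}\,M=f$ becomes

$$M(x)\big[M(\nabla f(x))^\dagger+|x|^2C\big]=f(x)\,\mathbf 1 . \tag{3.7}$$

Define the commutative product $x\circ y=\tfrac16\mathrm{Hess}\,F(x)\,y$, and put $y=x\circ x=\nabla F/3$. Differentiating (3.4) once and then again along $y$ gives

$$x\circ y=|x|^2x,\qquad y\circ y=2F(x)\,x-|x|^2y .$$

For generic $x$, the vectors $x$ and $y$ therefore span a plane on which $\nabla F$ is tangent to the plane. On its unit circle, (3.4) gives $F=\cos3\theta$ and $\nabla F=3(\cos2\theta,-\sin2\theta)$ for a suitable origin of $\theta$.

Write $M=e^{i\theta}A_++e^{-i\theta}A_-$ on this circle. The Fourier components of (3.7) are

$$A_\pm A_\pm^\dagger=\tfrac16\mathbf 1,\qquad A_\pm C=-3\varphi\,A_\mp A_\pm^\dagger . \tag{3.8}$$

So $C$ is a non-zero multiple of a unitary matrix, and $M(x)C$ is Hermitian. By continuity this holds for all real $x$. Choose the basis of $R$ so that $C$ is a positive multiple of $\mathbf 1$. Then $M(x)$ is Hermitian, and it is traceless by (3.6). Its eigenvalues sum to zero, which gives

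$$m_3=m_1+m_2 . \tag{3.9}$$

For $n=8$, the $M(x)$ exhaust the traceless Hermitian matrices. For $n=5$, (3.6) shows that their real span with $\mathbf 1$ is closed under squaring, and hence under anticommutators. In the eigenbasis of an $M(x)\ne0$ with $f(x)=0$, this span contains all real diagonal matrices.

Its off-diagonal entries then range independently over real subspaces $J_{ij}\subset\mathbb C$, with $J_{ij}J_{jk}\subset J_{ik}$. Their dimensions add up to three, so at least two are non-zero. The inclusions make all three dimensions equal to one, and a rephasing makes all entries real. This proves (ii).

**Existence.** Let all quarks be triplets of $\mathrm{SO}(3)$ or $\mathrm{SU}(3)$, and let the doublets form the $\mathbf 5$ or the $\mathbf 8$, with the Yukawa couplings of (ii). The symmetric squares are $\mathbf 1+\mathbf 5+\mathbf 9$ and $\mathbf 1+\mathbf 8+\mathbf{27}$. These are sums of distinct real representations, so every invariant $\Lambda$ is real. The only quartic invariant of a traceless Hermitian $3\times3$ matrix $X$ is $(\mathrm{tr}X^2)^2$. Every real direction is therefore protected. For $n=2$, the texture (4.3) below with real non-zero couplings is invariant under all three groups (2.7). This completes the proof of Theorem 1.

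In particular, none of the groups (1.1) extends to three massive generations.

## 4 Constraints from Quark Masses and Mixing

We now require only one protected direction $z$, which may be complex. In each sector let $m_1<m_2<m_3$ be the masses at $z$, and define

$$\sin\eta_q=\frac{\sqrt{m_1^2+m_2^2}}{m_3},\qquad \cos\psi=|V_{tb}| . \tag{4.1}$$

We use three properties of the quark sector:

- **(H1)** $0<m_1\le m_2/10$ and $m_2\le m_3/10$ in both sectors.
- **(H2)** The Jarlskog invariant is non-zero.
- **(H3)** $\eta_u+\eta_d<\psi<\pi/2-\eta_u-\eta_d$.

At the $Z$ mass, $m_u/m_c\approx0.002$, $m_c/m_t\approx0.004$, $m_d/m_s\approx0.05$ and $m_s/m_b\approx0.019$ [15]. Hence $\eta_u+\eta_d\approx0.022$, whereas $\psi\approx0.042$ [16]. All three properties hold with a wide margin.

**Theorem 2.** *For any $n$ and $G$, let $z$ be a protected direction at which (H1)–(H3) hold. Then $G$ fixes this direction and acts on $Q$, $R_u$ and $R_d$ by overall phases. Moreover, $M_u(y)=M_d(y)=0$ for all $y\perp z$.*

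This situation is realized by the inert model [17], where a $\mathrm Z_2$ reverses all doublets orthogonal to $z$.

### 4.1 Residual Symmetries and the Inert Limit

We begin with the argument of [10, 11], in a form that includes CP transformations.

**Lemma.** *(a) If $g$ commutes with $H_u(z)$ and $H_d(z)$, it is unitary and acts on $Q$ as a phase. (b) If $g$ fixes the direction $z$, it acts as a phase on $Q$, $R_u$, $R_d$ and $L$.*

For (a), note that $\mathrm{tr}[H_u,H_d]^3$ is imaginary, and non-zero by (H2). An antiunitary $g$ would make it real. A unitary $g$ is diagonal in both mass bases, and no CKM entry vanishes, so it is a phase. In (b), $g$ commutes with both $H_q$, so (a) applies. Since $M_q(z)$ is invertible, $g$ is a phase on $R_q$. Since $M_q$ is injective on $L$, it is a phase on $L$.

Thus no non-trivial element of $\bar G$ fixes $z$, and $G$ acts on the quarks, modulo phases, through $\bar G$.

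If $N=1$, every $g$ acts on the quarks by phases. By (2.3), it then acts as a phase on the invariant subspace $(\ker M_q)^\perp\subset E$. Every line in this subspace is invariant, and (2.4) forces it to equal $\mathbb Cz$. This is the conclusion of Theorem 2.

It remains to exclude $N\ge2$. The Lemma alone does not suffice, because a protected direction can break $\bar G$ completely. A generic real direction of the $S_3$ model is an example.

### 4.2 A Bound on $V_{cb}$ for Two Doublets

Let $t_q\in Q$ be the unit eigenvector of $H_q$ with the largest eigenvalue, so that $|\langle t_u,t_d\rangle|=\cos\psi$. The angle between complex lines obeys the triangle inequality. Therefore (H3) is violated whenever

$$\text{each } t_q \text{ lies within an angle } \eta_q \text{ of some vector of one orthonormal basis of } Q. \tag{4.2}$$

Let $N=2$. The poles are fixed by the threefold rotation, and the equator is fixed by the reflection in it. By the Lemma and Section 2.2, $\bar G=S_3$ and $z=x$ is real.

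Projective representations of $S_3$ can be rephased to linear ones. If $Q$ were a sum of singlets, all rows of $M$ would be supported on one doublet of $R$, and $M$ would be singular. The same holds with $Q$ and $R$ exchanged. So each is a doublet plus a singlet, and we recover the textures of [5, 7]:

$$M=\begin{pmatrix}a\,S&b\,x'\\ c\,x''^{\mathsf T}&0\end{pmatrix},\qquad S=\begin{pmatrix}x_1&-x_2\\-x_2&-x_1\end{pmatrix}. \tag{4.3}$$

Here $a,b,c$ are complex, and each of $x',x''$ is either $x$ or $\tilde x=(x_2,-x_1)^{\mathsf T}$.

The matrix $S$ is orthogonal. The submatrices formed by the first two rows and by the first two columns have squared operator norms $\rho_1=|a|^2+|b|^2$ and $\rho_2=|a|^2+|c|^2$. Both are at most $m_3^2$, and $\rho_1+\rho_2=\mathrm{tr}\,H$. Hence

$$\min(\rho_1,\rho_2)\le m_1^2+m_2^2 .$$

Let $w$ be the singlet vector $e_3$ if $\rho_1\le\rho_2$, and $(x',0)$ otherwise. Let $\Pi$ project orthogonally to $w$. In both cases (4.3) gives $\|\Pi M\|_{\rm op}^2\le\min(\rho_1,\rho_2)$. Since $m_3|\Pi t_q|\le\|\Pi M\|_{\rm op}$, the vector $t_q$ lies within $\eta_q$ of $w$.

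This is (4.2) for the basis $(x,0)$, $(\tilde x,0)$, $e_3$, so $N=2$ is excluded. For $|V_{tb}|$ near one, the bound reads

$$\sqrt{|V_{cb}|^2+|V_{ub}|^2}\ \le\ \eta_u+\eta_d\ \simeq\ \frac{m_c}{m_t}+\frac{m_s}{m_b}. \tag{4.4}$$

It holds for all $\tan\beta$ and all complex Yukawa couplings.

Now let $N\ge3$. Appendix A excludes the case in which $Q$ and one of the $R_q$ are irreducible. Appendix B excludes all remaining cases. This completes the proof of Theorem 2.

## 5 Conclusions

We have extended the classification of natural alignment from the scalar potential to the full dimension-four Lagrangian of the Higgs doublets and quarks. With three massive generations, the determinant of the mass matrix must be a Cartan cubic, and only two, five or eight active doublets are possible. The larger cases fail through the sum rule (3.9). The two-doublet cases fail through a vanishing CKM phase or through the bound (4.4).

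Fixing the vacuum direction does not help. For any number of doublets and any compact symmetry, the quark data allow a protected direction only in the inert limit. The Yukawa breaking of the alignment symmetries found in [2] is thus no peculiarity of the Type-II model.

These statements concern exact symmetries of the dimension-four terms and tree-level relations among running parameters. They do not cover approximate symmetries, additional fermions as in [8], or alignment along a direction that moves with the quartic couplings. Within these limits, one of these options, or decoupling, or a tuning is needed whenever a second doublet couples to quarks.

## A Irreducible Quark Multiplets

Throughout both appendices, $N\ge3$ and $z$ satisfies the hypotheses of Theorem 2.

Since $G_0$ has index at most two, an irreducible space of $G$ is either irreducible under $G_0$ or splits into two irreducible parts of equal dimension. An irreducible triplet therefore stays irreducible. For such a triplet, let $\mathfrak h$ be the real space of traceless Hermitian matrices. We use three facts.

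**(F1)** $\mathfrak h$ has no invariant line. If $gAg^{-1}=\pm A$, then $A^2$ is invariant and hence scalar. This is impossible for a non-zero traceless $3\times3$ Hermitian matrix.

**(F2)** An invariant plane in $\mathfrak h$ is commutative, since $i[A,B]$ would otherwise span an invariant line. It consists of the traceless diagonal matrices in an orthonormal basis whose lines $G$ permutes transitively. We call such a basis *monomial*.

**(F3)** If $N=3$ and $L$ has a monomial basis, the non-zero components of $z$ have equal moduli. This is (2.2) for $W=\sum_j|z_j|^4$. There are at least two such components. Otherwise the orbit of $z$ would have three points, the Lemma would give $|\bar G|=3$, and $L$ would be reducible.

### A.1 A Dimension Bound

Assume that $Q$ and $R=R_q$ are irreducible. Normalize $\sum m_i^2=1$, and let $P$ be the orthogonal projector onto $M(L)$ in the space of $3\times3$ matrices.

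Condition (2.2) for $W=\mathrm{tr}(M^\dagger M)^2$ states that, at $z$,

$$D=MM^\dagger M-cM\quad\text{satisfies}\quad PD=0,\qquad c=\sum m_i^4 . \tag{A.1}$$

In the mass bases, $D$ is diagonal with entries $D_i=m_i(m_i^2-c)$, and $\sum m_iD_i=0$. By (H1), $m_3^2\ge0.99$ and $c-m_2^2\ge0.97$. Hence $D_2\ne0$ and $|D_1|,|D_3|\le0.11|D_2|$. For the matrix units of the mass bases, this gives

$$\|PE_{33}\|^2\ge0.99,\qquad \|PE_{22}\|^2\le\tfrac1{30}. \tag{A.2}$$

Let $\Gamma_a$ be an orthonormal basis of $M(L)$. Irreducibility gives $\sum\Gamma_a\Gamma_a^\dagger=\sum\Gamma_a^\dagger\Gamma_a=\frac N3\mathbf 1$. For Hermitian $A$ on $Q$ and $B$ on $R$, with traceless parts $A_0$ and $B_0$, we can therefore write

$$\sum_a\mathrm{tr}(\Gamma_a^\dagger A\Gamma_aB)=\frac N9\,\mathrm{tr}A\,\mathrm{tr}B+\mathrm{tr}\big(A_0\,K(B_0)\big). \tag{A.3}$$

The real linear map $K:\mathfrak h_R\to\mathfrak h_Q$ commutes with $G$.

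The left side of (A.3) is the trace of $P$ against the map $X\mapsto AXB$. These maps form an orthonormal basis when $A$ and $B$ run over orthonormal bases. From $\mathrm{Tr}\,P^2=N$ we find that the squared singular values of $K$ sum to $N-N^2/9$.

Let $k$ be the largest singular value and $\nu$ its multiplicity. For unit vectors $a$ and $b$, take $A=aa^\dagger$ and $B=bb^\dagger$. The left side of (A.3) is then $\|P(ab^\dagger)\|^2$, and $\|A_0\|^2=\|B_0\|^2=2/3$. So $\|P(ab^\dagger)\|^2$ differs from $N/9$ by at most $2k/3$. With (A.2), we obtain

$$k\ge\frac{\max(N,9-N)}6-\frac1{20},\qquad \nu k^2\le\frac{N(9-N)}9 . \tag{A.4}$$

The singular spaces of $k$ are isomorphic invariant subspaces of $\mathfrak h_Q$ and $\mathfrak h_R$, so $\nu\ge2$ by (F1). The only solutions of (A.4) are $\nu=2$ with $3\le N\le6$, and $\nu=3$ with $N=4,5$.

### A.2 The Case $\nu=2$

By (F2), $Q$ and $R$ have monomial bases $e_i$ and $e_i'$. The two planes are isomorphic, so the two permutation actions have the same kernel. After relabelling they coincide.

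Let $N=3$. The forms $h_i(x)=\langle e_i,M(x)M(x)^\dagger e_i\rangle$ on $L$ are positive semi-definite, have trace one, and are permuted by $G$. If they coincide, $h_i(z)=1/3$. Otherwise their differences span an invariant plane, so the $h_i$ are diagonal in a monomial basis of $L$. Then (F3) gives $h_i(z)\le1/2$.

In either case the components of $t=t_q$ obey $|t_i|^2\le0.506$. The projection of $(tt^\dagger)_0$ on the diagonal plane has squared norm $\sum|t_i|^4-1/3\le0.18$. Moreover $0.95\le k\le1$, so the other singular values have squares below $0.2$. Equation (A.3) now gives

$$\|PE_{33}\|^2\le\tfrac13+\sqrt{\tfrac23\big(0.18+0.2\cdot\tfrac23\big)}<0.8,$$

contrary to (A.2).

Let $N\ge4$. The irreducible space $M(L)$ projects to zero on any invariant subspace of dimension three. Hence its diagonal entries in the monomial bases vanish. For the same reason, $G$ permutes the six off-diagonal positions transitively, rather than in two orbits of three. So $\|P(e_ie_j'^\dagger)\|^2=\frac N6(1-\delta_{ij})$, and $k=N/6$.

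- For $N=4$, this value of $k$ violates (A.4).
- For $N=5$, the complement of $M(L)$ among the off-diagonal matrices is an invariant line, spanned by some $C$. Irreducibility gives $CC^\dagger\propto\mathbf 1$, while all six off-diagonal entries of $C$ are non-zero. But two rows of such a matrix cannot be orthogonal.
- For $N=6$, (A.1) makes $D$ diagonal in the monomial bases. The singular vectors of its simple largest singular value $|D_2|$ are then $e_i$ and $e_i'$ for one index $i$. They are also singular vectors of $M$, so $|M_{ii}|=m_2\ne0$, a contradiction.

### A.3 The Case $\nu=3$

A three-dimensional subspace of $\mathfrak h$ is not commutative. If it is invariant, it generates the full matrix algebra, since the alternative $\mathrm{Mat}_2\oplus\mathbb C$ has an invariant projector. Therefore $G_0$ acts on $Q$ and on $R$, modulo phases, through one and the same closed subgroup of $\mathrm O(3)$.

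This subgroup has no central involution. The eigenspaces of one in $Q$ would have unequal dimensions and would be invariant. The subgroup is thus isomorphic to a closed subgroup of $\mathrm{SO}(3)$. Having an irreducible projective triplet, it is $A_4$, $S_4$, $A_5$ or $\mathrm{SO}(3)$.

Up to phases, these groups have only the rotation triplet and, for $A_5$, its Galois conjugate. The two triplets of $A_5$ have inequivalent three-dimensional subspaces of $\mathfrak h$, so $Q$ and $R$ are equivalent.

The $3\times3$ matrices then split under $G_0$ as $1+1+1+3+3$, $1+2+3+3$ or $1+3+5$. With $N=4$ or $5$, the only possibility is that $M(L)$ is the space of traceless symmetric matrices. Then $D$ is symmetric and orthogonal to this space, so $D\propto\mathbf 1$. This contradicts $|D_1|<|D_2|$.

## B Reducible Quark Multiplets

Suppose that $R$ is reducible. It then has an invariant line, spanned by some $r_0$. Define $T_r:L\to Q$ by $T_rx=M(x)r$. Since $M(z)$ is invertible, $T_r\neq0$ for $r\ne0$. The form $T_{r_0}^\dagger T_{r_0}$ is invariant, so $T_{r_0}$ is a multiple of an isometry, and $N=3$.

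The operators $A_r=T_{r_0}^{-1}T_r$ form a three-dimensional space $\mathcal S\subset\mathrm{End}\,L$. It contains $\mathbf 1$ and is invariant under conjugation by $G$. Up to a common isometry, the columns of $M(x)$ are the vectors $A_rx$. If $Q$ is reducible, the same construction applies to the rows.

We claim that at least one of the following holds:

- **(α)** $\mathcal S$ consists of the diagonal matrices in a monomial basis of $L$.
- **(β)** $\bar G_0=\mathrm Z_3\times\mathrm Z_3$, generated by the clock and shift matrices, as for $\Delta(27)$.

Let $A_1,A_2$ span the traceless part of $\mathcal S$, and put $C=[A_1,A_2]$.

If $C=0$, the joint generalized eigenspaces are permuted transitively by $G$. If there were only one, the common kernel of $A_1$ and $A_2$ would be a proper invariant subspace. So there are three eigenlines. The form $\sum|x_j|^2$, in coordinates along unit vectors on these lines, is invariant. The lines are therefore orthogonal, which gives (α).

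If $C\ne0$, then $gCg^{-1}=\chi(g)C$ on $G_0$. Schur's lemma shows that $C$ is a multiple of a unitary and that $\chi\neq1$. The determinant gives $\chi^3=1$. So $C$ has three distinct eigenvalues, and $\ker\chi$ is an abelian normal subgroup of index three in $\bar G_0$. The irreducible representations of $\bar G_0$ then have dimension one or three.

We may thus choose $A_1$ and $A_2$ to transform by characters $\chi_1$ and $\chi_2$, again of order three. These are independent, since otherwise one of $A_1A_2^{\pm1}$ would be scalar and $C$ would vanish. The nine products $A_1^jA_2^l$ have distinct characters and span $\mathrm{End}\,L$. Hence the common kernel of $\chi_1$ and $\chi_2$ consists of phases, which gives (β).

In case (α), the invertibility of $M(z)$ and (F3) imply

$$|z_1|=|z_2|=|z_3| . \tag{B.1}$$

### B.1 Irreducible $Q$

By Appendix A, both $R_u$ and $R_d$ are reducible. Let $r_u$ and $r_d$ span invariant lines. The bilinear form

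$$b(x,y)=\langle M_u(x)r_u,\,M_d(y)r_d\rangle$$

is a multiple of a unitary matrix, and $G_0$ preserves it up to a phase. By Schur's lemma it is symmetric or antisymmetric, and in odd dimension it must be symmetric. In a suitable orthonormal basis $b\propto x\cdot y$, so $\bar G_0\subset\mathrm{SO}(3)$.

This excludes (β). The group $\bar G_0$ is then an irreducible monomial subgroup of $\mathrm{SO}(3)$, namely $A_4$ or $S_4$. Its monomial basis lies along the axes of the cube.

Condition (2.2) for the invariant $|z\cdot z|^2$ says that $z$ is real up to a phase, or that $z\cdot z=0$. Together with (B.1), this gives $z\propto(1,1,1)$ or $z\propto(1,\omega^{\pm1},\omega^{\mp1})$, up to signs of the components, where $\omega=e^{2\pi i/3}$. Each of these directions is fixed by a threefold rotation, contrary to the Lemma.

### B.2 Reducible $Q$

Apply the construction to the rows in both sectors.

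Suppose first that (β) fails. Then (α) holds in both sectors, and $H_q(x)$ depends only on the moduli of the components of $x$ in the corresponding monomial basis. By (B.1), $H_q(gz)=H_q(z)$ for all $g$. Part (a) of the Lemma shows that $G$ acts on $Q$ by phases. All of $\mathcal S$ then commutes with $G_0$, contrary to Schur's lemma.

Suppose now that (β) holds. An antiunitary element acts on $\mathrm Z_3\times\mathrm Z_3$ as an involution of determinant $-1$, because it conjugates the commutator phase. It therefore preserves two subgroups of order three. With or without such an element, $L$ has two monomial bases, which we may take to be related by the discrete Fourier transform. Fact (F3) applies in both.

If $z$ has three non-zero components in both bases, then $\bar z_1z_2+\bar z_2z_3+\bar z_3z_1=0$. The ratios $z_{j+1}/z_j$ are unimodular, with sum zero and product one. They are thus the three cube roots of unity, and $z$ is fixed by a non-trivial element of $\bar G_0$. The Lemma excludes this.

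Hence $z\propto(1,e^{i\alpha},0)$ in one of the bases, up to a shift. Its three Fourier components cannot have equal moduli, so one of them vanishes. Thus $z$ lies in the orbit of $(1,-1,0)/\sqrt2$. Any two of the nine directions in this orbit have an overlap of modulus $1/2$.

Since $Q$ has an invariant line, it splits under $G_0$ into three orthogonal lines, spanned by unit vectors $e_i$. We use the same $e_i$ in both sectors. The corresponding elements of $\mathcal S$ transform by characters, so they are multiples of three distinct clock-and-shift matrices. The rows of $M(z)$ therefore have norms $y_i$ and mutual overlaps of modulus $y_iy_j/2$.

Normalize $\sum y_i^2=1$, and put $s=m_1^2+m_2^2\le0.01$. The sum of the principal $2\times2$ minors of $H$ is

$$\tfrac34\sum_{i<j}y_i^2y_j^2=\sum_{i<j}m_i^2m_j^2\le s .$$

For the largest row, say $y_3$, we get $y_3^2(1-y_3^2)\le4s/3$ and $y_3^2\ge1/3$. It follows that $y_3^2\ge0.98$ and $1-y_3^2\le1.37s$.

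If $\theta$ is the angle between $e_3$ and $t_q$, then $y_3^2\le m_3^2\cos^2\theta+m_2^2\sin^2\theta$. Consequently,

$$\sin^2\theta\le\frac{m_3^2-y_3^2}{m_3^2-m_2^2}\le\frac{0.37\,s}{0.98}<\sin^2\eta_q .$$

This is (4.2), and it contradicts (H3). All cases with $N\ge3$ are now excluded.
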